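\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}

\usepackage{hyperref}

\begin{document}

\title[Continuity of entropy from a common cross section]{Continuity of entropy for the $\alpha$-continued fractions of triangle groups, from a common cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calta, Kraaikamp and Schmidt attached a one-parameter family of continued fraction maps to each triangle Fuchsian group of signature $(3,n,\infty)$, and proved that the entropy depends continuously on the parameter. We give a short proof of their theorem, for all $n\ge 3$ and on the whole open parameter interval, which uses neither matching nor any explicit planar domain.

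We show that all maps whose parameters lie in a compact interval have natural extensions that are towers over a single cross section to the geodesic flow. Only the height of the tower depends on the parameter, and continuity follows from dominated convergence. The argument also recovers ergodicity, and Schmidt's formula for the product of the entropy with the mass of the natural extension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In 1981, Nakada \cite{N} deformed the regular continued fraction map into a one-parameter family. He computed the entropy on half of the parameter interval, by finding planar models of Rohlin's natural extension \cite{R}. Luzzi and Marmi \cite{LM} conjectured that the entropy of this family is continuous. This was proved in \cite{KSS} through a study of the planar models, and by Tiozzo \cite{T} through the spectral stability of transfer operators; see also \cite{CT}.

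Calta, Kraaikamp and Schmidt \cite{CKS} introduced analogous maps $T_{n,\alpha}$ for an infinite sequence of triangle groups $G_n$. Unlike those of Nakada, these maps may contract part of their interval. The continuity of their entropy is the main result of \cite{CKS3}. The proof there starts from the classification of matching intervals in \cite{CKS} and determines a planar natural extension for each type of parameter. It then obtains ergodicity from the criteria of \cite{CKS2}, and compares each map with the maps at $\alpha=0,1$ by rewriting words in the group. Building on that work, Schmidt \cite{Sch} showed that the entropy times the mass of the planar domain is the volume of the unit tangent bundle of $G_n\backslash\mathbb H$, as conjectured in \cite{CKS3}.

Here we prove these results directly from the definition of the maps. We rely only on the classical theorems recalled in \S~\ref{s:background}, none of which involves the parameter $\alpha$.

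\subsection{Main results}
Fix $n\ge3$. The interval maps $T_\alpha=T_{n,\alpha}$, their two-dimensional companions $\mathcal T_\alpha$ and the measure $\mu$ are defined in \S~\ref{ss:notation}. The first result identifies the measure whose entropy is in question.

\begin{Thm}\label{t:natExt}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[i.)] The map $T_\alpha$ has exactly one absolutely continuous invariant probability measure $\nu_\alpha$. This measure is ergodic and equivalent to Lebesgue measure.
\item[ii.)] There is exactly one set $\Omega_\alpha$ with $0<\mu(\Omega_\alpha)<\infty$ that $\mathcal T_\alpha$ maps bijectively to itself. With $\mu$ normalized, $(\mathcal T_\alpha,\Omega_\alpha)$ is ergodic and is the natural extension of $(T_\alpha,\nu_\alpha)$.
\end{enumerate}
\end{Thm}

The only computation specific to the family is the proof of the following. (All but countably many points are generic, see Definition~\ref{d:generic}.)

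\begin{Prop}\label{p:expansive}
For each compact interval $J\subset(0,1)$ there are $\kappa>0$ and $\rho>1$ such that
\[(T_\alpha^m)'(x)\ge\kappa\rho^m\]
for all $\alpha\in J$, all $m\ge0$ and all generic $x\in\mathbb I_\alpha$.
\end{Prop}

We write $h(T_\alpha)$ for the entropy of $T_\alpha$ with respect to $\nu_\alpha$.

\begin{Thm}\label{t:mass}
The mass $\mu(\Omega_\alpha)$ depends continuously on $\alpha\in(0,1)$.
\end{Thm}

\begin{Thm}\label{t:product}
For every $\alpha\in(0,1)$,
\[h(T_\alpha)\,\mu(\Omega_\alpha)=\vol_n:=\frac{2(2n-3)\pi^2}{3n}.\]
\end{Thm}

Dividing by the mass gives the main theorem, (\cite{CKS3}, Theorem~5).

\begin{Thm}\label{t:main}
For every $n\ge3$, the entropy $h(T_{n,\alpha})$ depends continuously on $\alpha\in(0,1)$.
\end{Thm}

By the uniqueness statements of Theorem~\ref{t:natExt}, our measures and domains are those of \cite{CKS3}, up to the change of coordinates noted in \S~\ref{sss:2d}. We do not recover the explicit shapes of the domains found there.

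\medskip
\noindent
{\bf Conventions.} All sets are Borel. Statements about subsets of the plane, including uniqueness, disjointness and bijectivity, are meant up to null sets. The entropy of a system of finite measure is that of the normalized system.

\subsection{The method and its antecedents}
The convergents of a point $x$ form a path in a planar graph associated to $G_n$. If this path avoids a cusp lying very close to $x$, then planarity forces it through many neighbors of that cusp. The derivatives of the corresponding iterates at $x$ are all comparable, which Proposition~\ref{p:expansive} forbids. This gives a theorem of Legendre type, uniformly for $\alpha\in J$. It follows that every $\mathcal T_\alpha$ with $\alpha\in J$ records all sufficiently deep excursions of a geodesic into the cusp, in their correct order. The parameter affects only the number $N_\alpha$ of steps between one excursion and the next, and $\mu(\Omega_\alpha)$ is the integral of $N_\alpha$.

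The closest earlier argument is that of Nakada \cite{N2}, who found the entropy of the Rosen maps by combining a known Legendre constant with the ergodicity of the geodesic flow. Counting excursions by means of this flow goes back to Moeckel \cite{Mo}; see also Haas \cite{Ha}. The view of convergents as paths in a Farey graph is developed in \cite{BHS} and, for Hecke groups, in \cite{SW}; Nakada \cite{N3} has used it to compare entropies. The use of Abramov's formula on a common first return system is taken from \cite{KSS,CKS3}. The passage between planar maps and the geodesic flow, including the coordinate $u$ of \S~\ref{s:natExt}, follows Arnoux and Schmidt \cite{AS}. What we add is the deduction of a uniform Legendre constant from expansivity alone, and its use in place of matching to prove continuity.

\subsection{Notation and terminology}\label{ss:notation}

\subsubsection{Groups, maps, convergents}
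Let $\lambda=2\cos(\pi/n)\in[1,2)$ and $t=1+\lambda$. The group $G=G_n\subset\mathrm{PSL}_2(\mathbb R)$ is generated by
\[Ax=x+t\qquad\text{and}\qquad Cx=1-1/x.\]
We also use $B=A^{-1}C$, so that $Bx=-\lambda-1/x$. The orders of $C$ and $B$ are $3$ and $n$. A {\em cusp} is a point of the orbit $G\infty$.

For $\alpha\in(0,1)$, set
\[\ell=(\alpha-1)t,\qquad r=\alpha t,\qquad \mathfrak b=C^{-1}\ell=\frac1{1-\ell}\in(0,1),\qquad\mathbb I_\alpha=[\ell,r).\]
As in \cite{CKS,CKS3}, for $x\in\mathbb I_\alpha$ one defines $T_\alpha(x)=A^kC^lx$. Here $l\in\{1,2\}$ is least with $C^lx\notin\mathbb I_\alpha$, and $k\in\mathbb Z$ is chosen so that $T_\alpha(x)\in\mathbb I_\alpha$. If $x<0$, then $Cx-x\ge3>t$, so $l=1$. If $x>0$, then $Cx<x$, so $l=1$ exactly when $Cx<\ell$, that is, when $x<\mathfrak b$. Thus $T_\alpha(x)$ is the point of $\mathbb I_\alpha$ with
\begin{equation}\label{e:map}
T_\alpha(x)\equiv\begin{cases}1-1/x&\text{if } x<\mathfrak b,\\ 1/(1-x)&\text{if } x>\mathfrak b\end{cases}\pmod t.
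\end{equation}

\begin{Def}\label{d:generic}
A point $x\in\mathbb I_\alpha$ is {\em generic} if it lies outside the countable set $G\infty\cup G\ell$. The orbit of a generic point consists of generic points, and in particular avoids $0,1,\ell,r,\mathfrak b$. For such $x$, let $M_m\in G$ be the composition of the first $m$ transformations $A^kC^l$ applied along its orbit, so that $T_\alpha^m=M_m$ near $x$. The {\em convergents} of $x$ are the cusps
\[p_m=M_m^{-1}\infty,\qquad m\ge0.\]
\end{Def}

\subsubsection{Two-dimensional maps}\label{sss:2d}
The group $G$ acts on pairs by $g(x,y)=(gx,gy)$, preserving the measure
\[d\mu=\frac{dx\,dy}{(x-y)^2}.\]
On $\mathbb I_\alpha\times\mathbb R$ we set $\mathcal T_\alpha(x,y)=(M_1x,M_1y)$, with $M_1$ determined by $x$. The substitution $y\mapsto-1/y$ turns these into the planar map and the measure $(1+xy)^{-2}\,dx\,dy$ of \cite{CKS3}.

The strip $\mathbb I_\alpha\times\mathbb R$ is a fundamental domain for $\langle A\rangle$ acting on $\mathbb R^2$. We may therefore regard all of the $\mathcal T_\alpha$ as maps of the same cylinder $\langle A\rangle\backslash\mathbb R^2$.

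\subsection{Outline}
After the background of \S~\ref{s:background}, we prove Proposition~\ref{p:expansive} in \S~\ref{s:expansive} and deduce the Legendre property in \S~\ref{s:legendre}. In \S~\ref{s:returns} we identify the common first return map. The natural extensions are built over it in \S~\ref{s:natExt}, and \S~\ref{s:continuity} completes the proof of Theorem~\ref{t:main}.

\section{Elementary identities and classical results}\label{s:background}

\subsection{The group and its edges}
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{PSL}_2(\mathbb R)$. Then
\begin{equation}\label{e:difference}
(gx-gy)^2=g'(x)\,g'(y)\,(x-y)^2.
\end{equation}
If $c\ne0$ and $p=g^{-1}\infty$ is the pole of $g$, then also
\begin{equation}\label{e:pole}
g'(x)=\frac1{c^2(x-p)^2},\qquad |gx-g\infty|=\frac1{c^2|x-p|}.
\end{equation}

Consider the quadrilateral in the upper half-plane $\mathbb H$ with vertices $0$, $e^{i\pi/3}$, $\infty$, $-e^{-i\pi/n}$. Its angles at the second and fourth vertices are $2\pi/3$ and $2\pi/n$. These vertices are fixed by $C$ and $B$ respectively, and both maps send $0$ to $\infty$. So $C$ and $B$ pair the sides, and the cycle transformation at $\infty$ is $CB^{-1}=A$. By Poincar\'e's polygon theorem (\cite{B}, \S~9.8), $G$ is discrete, the quadrilateral is a fundamental domain, and the stabilizer of $\infty$ is $\langle A\rangle$. In particular, the area of $G\backslash\mathbb H$ is $2\pi(1-\frac13-\frac1n)=\vol_n/\pi$.

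Shimizu's lemma \cite{Sh} states that every element of a discrete group containing $A$ satisfies
\begin{equation}\label{e:shimizu}
c=0\quad\text{or}\quad|c|\ge1/t.
\end{equation}

An {\em edge} is the image under an element of $G$ of the geodesic joining $0$ and $\infty$. That geodesic lies in the interior of the fundamental domain, so {\em no two edges cross}. Applying $C$ and the powers of $A$, we see that the vertical lines over $1$ and over the multiples of $t$ are edges.

\subsection{Ergodicity and entropy}\label{ss:classical}
We use the following results. All measure spaces are standard.

\begin{enumerate}
\item[(a)] For a Fuchsian group $\Gamma$ of finite coarea, the geodesic flow on $\Gamma\backslash T^1\mathbb H$ is ergodic for Liouville measure \cite{Ho}. Its time-one map has entropy $1$; see (\cite{EL}, \S~7).

\item[(b)] (Abramov \cite{Ab,Ab2}.) Let $S$ be an ergodic invertible measure preserving map of a finite measure space $(X,\eta)$. Its first return map $S_E$ to a set $E$ of positive measure satisfies $h(S_E)\,\eta(E)=h(S)\,\eta(X)$. The suspension flow over $S$ with integrable roof $\tau\ge1$ has time-one map of entropy $h(S)\,\eta(X)/\int_X\tau\,d\eta$.

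\item[(c)] (Rohlin \cite{R}.) An invertible extension $S$ of a probability preserving system, with factor map $\pr$, is the natural extension if the maps $\pr\circ S^{-m}$, $m\ge0$, generate its sigma algebra up to null sets. The two systems then have equal entropy.
\end{enumerate}

\section{Uniform eventual expansivity; Proof of Proposition~\ref{p:expansive}}\label{s:expansive}

Choose $\delta\in(0,1/2)$ such that for all $\alpha\in J$,
\begin{equation}\label{e:delta}
\ell\le1-\delta,\qquad r\ge\delta,\qquad\delta\le\mathfrak b\le1-\delta.
\end{equation}
Fix $\alpha\in J$ and write $T=T_\alpha$.

\begin{Lem}\label{l:block}
For each generic $x$ there is a $k$ with $1\le k<n$ and $(T^k)'(x)\ge1+\delta$.
\end{Lem}

\begin{proof}
Of the definition of $T$ we use only \eqref{e:map}, \eqref{e:delta} and $r-\ell=t$. Conjugation by $x\mapsto1-x$ preserves these three properties, with $(\ell,r,\mathfrak b)$ replaced by $(1-r,1-\ell,1-\mathfrak b)$. It also preserves the set of cusps, since it inverts both $A$ and $C$. We may therefore assume that $x<1$.

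\smallskip
\noindent
{\bf Case 1. $0<x<1$.} Here $T'(x)$ is $x^{-2}$ if $x<\mathfrak b$, and $(1-x)^{-2}$ if $x>\mathfrak b$. Either way, $T'(x)\ge(1-\delta)^{-2}\ge1+\delta$.

\smallskip
Now let $x<0$. The cusps $B^j\infty=-\sin((j+1)\pi/n)/\sin(j\pi/n)$, for $1\le j\le n-1$, increase from $-\lambda$ to $0$. They cut $\mathbb R$ into $n$ intervals. The first is $(-\infty,-\lambda)$, the last is $(0,\infty)$, and $B$ maps each but the last onto the next. Hence there is a $k\le n-1$ with
\[x<Bx<\dots<B^{k-1}x<0<B^kx,\]
and $k=n-1$ exactly when $x<-\lambda$. The negative terms of this chain lie in $\mathbb I_\alpha$, and $T\equiv B\pmod t$ at negative points. Therefore
\[T^k(x)\equiv B^kx\pmod t,\qquad(T^k)'(x)=(B^k)'(x).\]

\noindent
{\bf Case 2. $x<-\lambda$.} Here $B^k=B^{-1}$, whose derivative is $(x+\lambda)^{-2}$. Since $0>x+\lambda>\ell+\lambda=r-1\ge\delta-1$, this is at least $(1-\delta)^{-2}$.

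\smallskip
\noindent
{\bf Case 3. $-\lambda<x<0$.} The positive quadratic $Q(x)=x^2+\lambda x+1$ satisfies $Q(Bx)=Q(x)/x^2=Q(x)B'(x)$ identically, and $Q<1$ on $(-\lambda,0)$. Writing $v=B^kx>0$, we find
\[(T^k)'(x)=Q(v)/Q(x)>1+v.\]
If $v\ge\delta$ we are done. Otherwise $v\in\mathbb I_\alpha\cap(0,1)$, so that $v=T^k(x)$. Case~1 then gives $(T^{k+1})'(x)\ge1+\delta$, and $k+1<n$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{p:expansive}}]
By Lemma~\ref{l:block}, the first $m$ steps of a generic orbit split into at least $\lfloor m/n\rfloor$ blocks, each of derivative at least $1+\delta$, followed by fewer than $n$ further steps. Since $\mathbb I_\alpha\subset(-t,t)$, formula \eqref{e:map} gives $T'\ge t^{-2}$ at each of these. Hence $(T^m)'(x)\ge t^{-2n}(1+\delta)^{m/n-1}$.
\end{proof}

\section{Close cusps are convergents}\label{s:legendre}

From now on we fix a compact interval $J\subset(0,1)$, with $\kappa,\rho$ as in Proposition~\ref{p:expansive}, and take $\alpha\in J$. Since $J$ is arbitrary, this is no restriction in proving our theorems. Choose an integer $L\ge1$ and a real number $K$, depending only on $n$ and $J$, such that
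\begin{equation}\label{e:K}
\kappa\rho^L>4,\qquad K>4t(L+1),\qquad K>2t/\sqrt\kappa.
\end{equation}

\begin{Lem}\label{l:path}
Let $x\in\mathbb I_\alpha$ be generic.
\begin{enumerate}
\item[i.)] For $m\ge0$, the convergents $p_m$ and $p_{m+1}$ are the ends of an edge.
\item[ii.)] For $m\ge1$, we have $p_m\ne\infty$ and $|x-p_m|<K/2$. Moreover, $p_m\to x$.
\end{enumerate}
\end{Lem}

\begin{proof}
The pole of $A^kC^l$ is $0$ or $1$. So $M_m$ sends the pair $(p_m,p_{m+1})$ to $(\infty,0)$ or to $(\infty,1)$, which proves (i).

Suppose that $p_m=\infty$ with $m\ge1$. Then $M_m$ is a power of $A$, and it is the identity because $x$ and $M_mx$ both lie in $\mathbb I_\alpha$. Thus $(T_\alpha^{jm})'(x)=1$ for all $j\ge 1$, contrary to Proposition~\ref{p:expansive}. So $p_m\neq\infty$. Now \eqref{e:pole}, \eqref{e:shimizu} and the same proposition give $|x-p_m|\le t/\sqrt{\kappa\rho^m}$, which proves (ii).
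\end{proof}

The following analog of Legendre's theorem is the key step.

\begin{Prop}\label{p:legendre}
Let $x\in\mathbb I_\alpha$ be generic, and let $g\in G$ have lower left entry $c\ne0$ and pole $p$. If
\[|x-p|<\frac2{Kc^2},\qquad\text{or equivalently}\qquad|gx-g\infty|>K/2,\]
then $p=p_m$ for some $m\ge1$.
\end{Prop}

\begin{proof}
Suppose not. Then all the points $q_m=gp_m$, $m\ge0$, are real. By Lemma~\ref{l:path}, they form a path of edges that starts at $q_0=g\infty$ and converges to $\xi=gx$.

Since $|\xi-q_0|>K/2$ and $K/4>(L+1)t$, at least $L+1$ multiples $jt$ of $t$ lie strictly between $q_0$ and $\xi$ and satisfy
\[K/4\le|\xi-jt|\le K/2.\]
The vertical line over such a $jt$ is an edge, so no edge of the path crosses it. Hence $jt=q_m$ for some $m$. Both $M_mg^{-1}$ and $CA^{-j}$ then send $jt$ to $\infty$. It follows that $M_m\in\langle A\rangle\,CA^{-j}g$, and so
\[(T_\alpha^m)'(x)=\frac{g'(x)}{(\xi-jt)^2}\in\Big[\frac{4g'(x)}{K^2},\frac{16g'(x)}{K^2}\Big].\]
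We obtain $L+1$ distinct indices in this way, and two of them satisfy $m'-m\ge L$. For these, the chain rule and Proposition~\ref{p:expansive} give
\[4\ge\frac{(T_\alpha^{m'})'(x)}{(T_\alpha^m)'(x)}\ge\kappa\rho^L>4,\]
a contradiction.
\end{proof}

\section{One first return map for all parameters}\label{s:returns}

\subsection{A cross section in the cusp}
For distinct reals $x,y$, let $(x,y,s)$ denote the unit vector tangent to the geodesic from $y$ to $x$, at signed distance $s$ past its highest point. The geodesic flow is translation in $s$. The vector $(x,y,s)$ is based at
\begin{equation}\label{e:base}
\frac{x+y}2+\frac{x-y}2\tanh s+i\,\frac{|x-y|}{2\cosh s}.
\end{equation}
In these coordinates Liouville measure is $d\mu\,ds$, normalized as one half of the product of hyperbolic area and angle. The total measure of $G\backslash T^1\mathbb H$ is thus $\vol_n$.

The action of $g\in G$ is
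\begin{equation}\label{e:action}
g(x,y,s)=(gx,\,gy,\,s-\sigma_g(x,y)),\qquad\sigma_g(x,y)=\frac12\log\frac{g'(x)}{g'(y)}.
\end{equation}
This is clear for translations, where $\sigma_g=0$. If $g$ has real pole $p$, then \eqref{e:pole} gives
\begin{equation}\label{e:sigma}
\sigma_g(x,y)=\log\frac{|y-p|}{|x-p|}.
\end{equation}
The point of the geodesic that $g$ sends to the highest point of its image is the foot of the perpendicular from $p$. The isometry $\zeta\mapsto\pm(\zeta-y)/(\zeta-x)$ shows that the $s$-coordinate of this foot is \eqref{e:sigma}, and \eqref{e:action} follows.

\begin{Def}
Let $\Sigma$ be the subset of the cylinder $\langle A\rangle\backslash\mathbb R^2$ on which $|x-y|>K$. We identify $(x,y)\in\Sigma$ with the class of $(x,y,0)$ in $G\backslash T^1\mathbb H$. Note that $\mu(\Sigma)=2t/K$.
\end{Def}

\begin{Lem}\label{l:section}
The first return map $\mathcal R$ of the geodesic flow to $\Sigma$ is defined almost everywhere. It is bijective, preserves $\mu$ and is ergodic. If $\tau$ denotes the return time, then
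\[h(\mathcal R)\,\mu(\Sigma)=\int_\Sigma\tau\,d\mu=\vol_n.\]
\end{Lem}

\begin{proof}
By \eqref{e:base} and $K>4t$, the vectors $(x,y,s)$ with $|x-y|>K$ and $|s|\le1$ are based in $\{\operatorname{Im}\zeta>t\}$. Each $g\in G\setminus\langle A\rangle$ moves this region off itself, since $\operatorname{Im}g\zeta\le1/(c^2\operatorname{Im}\zeta)$ and \eqref{e:shimizu} holds. So the flow box $\Sigma\times[-1,1]$ injects into $G\backslash T^1\mathbb H$.

The box has positive measure. By ergodicity, almost every flow line passes through it infinitely often in both directions. The flow is therefore the suspension of the bijection $\mathcal R$ with roof $\tau\ge1$ and measure $d\mu\,ds$, whence $\int_\Sigma\tau\,d\mu=\vol_n$. The bijection $\mathcal R$ preserves $\mu$ because it is given piecewise by elements of $G$, and it is ergodic because the flow is. Its entropy is given by (a) and (b) of \S~\ref{ss:classical}.
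\end{proof}

By \eqref{e:action}, for almost every $z\in\Sigma$ we have
\begin{equation}\label{e:tau}
\tau(z)=\min\{\,\sigma_g(z)\mid g\in G,\ gz\in\Sigma,\ \sigma_g(z)>0\,\},
\end{equation}
and $\mathcal Rz=gz$ for any $g$ attaining the minimum. Here $z$ may be represented by any of its lifts to $\mathbb R^2$.

\subsection{Returns of the two-dimensional maps}
None of $\Sigma$, $\mathcal R$, $\tau$ depends on $\alpha\in J$.

\begin{Prop}\label{p:return}
Let $\alpha\in J$. Almost every $z\in\Sigma$ has a finite first return time $N=N_\alpha(z)$ to $\Sigma$ under $\mathcal T_\alpha$, and
\[\mathcal T_\alpha^Nz=\mathcal Rz,\qquad\sigma_{M_N}(z)=\tau(z).\]
\end{Prop}

\begin{proof}
Write $z=(x,y)$ with $x\in\mathbb I_\alpha$. We may assume that $x$ is generic and that $y$ is not a cusp. Lemma~\ref{l:path} and $|x-y|>K$ give $|x-p_m|<K/2<|y-p_m|$ for $m\ge1$. So by \eqref{e:sigma}, every such $z$ satisfies
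\begin{equation}\label{e:forward}
\sigma_{M_m}(z)>0\qquad\text{for all }m\ge1.
\end{equation}

Let $g$ attain the minimum in \eqref{e:tau}. As $\sigma_g(z)>0$, its pole $p$ is real and $|x-p|<|y-p|$. By \eqref{e:pole}, $|gx-g\infty|>|gy-g\infty|$. The sum of these two distances is at least $|gx-gy|>K$, so the first exceeds $K/2$. Proposition~\ref{p:legendre} now gives $p=p_N$ for some $N\ge1$. That is, $M_N\in\langle A\rangle g$, and the two equalities of the statement hold for this $N$.

Finally, suppose that $\mathcal T_\alpha^jz\in\Sigma$ with $0<j<N$. By the chain rule,
\[\tau(z)=\sigma_{M_j}(z)+\sigma_{M_NM_j^{-1}}(\mathcal T_\alpha^jz).\]
Both terms are positive, by \eqref{e:forward} applied to $z$ and to $\mathcal T_\alpha^jz$. Hence $0<\sigma_{M_j}(z)<\tau(z)$, contradicting \eqref{e:tau}. So $N$ is the first return time.
\end{proof}

\section{Natural extensions as towers; Proof of Theorem~\ref{t:natExt}}\label{s:natExt}

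Fix $\alpha\in J$, and write $T,\mathcal T,N$ for $T_\alpha,\mathcal T_\alpha,N_\alpha$. Define
\[\Omega_\alpha=\bigcup_{j\ge0}\mathcal T^j\{z\in\Sigma\mid N(z)>j\}.\]

\begin{Lem}\label{l:dominated}
There is an integrable function $F$ on $(\Sigma,\mu)$ such that for each $\alpha\in J$ we have $N_\alpha\le F$ almost everywhere.
\end{Lem}

\begin{proof}
Let $w(x,y)=\log|x-y|$. This is integrable on $\Sigma$, since $\int_K^\infty v^{-2}\log v\,dv$ is finite. By \eqref{e:difference} and \eqref{e:action}, we have $\log g'(x)=\sigma_g(z)+w(gz)-w(z)$ for $z=(x,y)$. Taking $g=M_N$, Propositions~\ref{p:expansive} and \ref{p:return} yield
\[\log\kappa+N_\alpha(z)\log\rho\;\le\;\log M_N'(x)\;=\;\tau(z)+w(\mathcal Rz)-w(z).\]
The right hand side is independent of $\alpha$, and it is integrable by Lemma~\ref{l:section}.
\end{proof}

\begin{Lem}\label{l:tower}
The map $\mathcal T$ is an ergodic $\mu$-preserving bijection of $\Omega_\alpha$, and
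\begin{equation}\label{e:kac}
\mu(\Omega_\alpha)=\int_\Sigma N_\alpha\,d\mu<\infty.
\end{equation}
\end{Lem}

\begin{proof}
If $z\in\Sigma$ and $0\le j<N(z)$, then the next visit of the point $\mathcal T^jz$ to $\Sigma$ occurs at $\mathcal Rz$, after $N(z)-j$ steps. As $\mathcal R$ is injective, this point determines both $z$ and $j$. So $(z,j)\mapsto\mathcal T^jz$ is a bijection from the tower of height $N$ over $(\Sigma,\mathcal R)$ onto $\Omega_\alpha$. It carries the tower map to $\mathcal T$, and it preserves measure because it is given piecewise by elements of $G$. The tower has measure $\int_\Sigma N\,d\mu$, which is finite by Lemma~\ref{l:dominated}. The tower map is an ergodic measure preserving bijection because $\mathcal R$ is one.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:natExt}}]
Let $\mu_\alpha$ be the normalized restriction of $\mu$ to $\Omega_\alpha$, and let $\nu_\alpha$ be its image under $\pr(x,y)=x\in\mathbb I_\alpha$. Then $\nu_\alpha$ is absolutely continuous, and by Lemma~\ref{l:tower} it is $T$-invariant and ergodic. Since $\Omega_\alpha\supset\Sigma$, its density is at least $2/(K\mu(\Omega_\alpha))$ on $\mathbb I_\alpha$. Any absolutely continuous invariant probability measure is thus absolutely continuous with respect to the ergodic $\nu_\alpha$, and so equals it. This proves (i).

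For (ii), replace the coordinate $y$ by $u=1/(x-y)$. If $g$ has bottom row $(c,d)$, then $u(gx,gy)=u(x,y)/g'(x)-c(cx+d)$. Taking $g=M_m$, we obtain functions $f_m$ of $x$ alone such that
\begin{equation}\label{e:contraction}
|u\circ\mathcal T^m-f_m\circ\pr|\le\frac{|u|}{\kappa\rho^m}.
\end{equation}
As $\mu_\alpha$ is invariant, it follows that $f_m\circ\pr\circ\mathcal T^{-m}\to u$ in measure on $\Omega_\alpha$. Hence both coordinates $x$ and $u$ are measurable, up to null sets, with respect to the maps $\pr\circ\mathcal T^{-m}$, $m\ge0$. By (c) of \S~\ref{ss:classical}, we have the natural extension.

It remains to prove uniqueness. Suppose that $\mathcal T$ is a bijection of a set $\Omega'$ with $0<\mu(\Omega')<\infty$. The normalized restriction $\mu'$ of $\mu$ to $\Omega'$ is then invariant, and by (i) its image under $\pr$ is $\nu_\alpha$. For each bounded Lipschitz function $\varphi$ on $\mathbb R^2$, invariance and \eqref{e:contraction} give
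\[\int\varphi(x,u)\,d\mu'=\lim_{m\to\infty}\int\varphi(T^m(x),f_m(x))\,d\nu_\alpha.\]
The same holds with $\mu_\alpha$ in place of $\mu'$. Hence $\mu'=\mu_\alpha$ and $\Omega'=\Omega_\alpha$. In particular, $\Omega_\alpha$ does not depend on the choices of $J$ and $K$.
\end{proof}

\section{Continuity of mass and of entropy; Proofs of Theorems~\ref{t:mass}, \ref{t:product} and \ref{t:main}}\label{s:continuity}

\begin{proof}[{\bf Proof of Theorem~\ref{t:mass}}]
Let $\alpha_i\to\alpha$ in $J$. Take $z=(x,y)\in\Sigma$, with $x\in\mathbb I_\alpha$ generic for $\alpha$ and with $N=N_\alpha(z)$ finite. Almost every point of $\Sigma$ is of this form.

Each of the finitely many points $x,M_1x,\dots,M_Nx$ lies strictly between $\ell$ and $r$, and strictly to one side of $\mathfrak b$. Since $\ell,r,\mathfrak b$ are continuous in the parameter, the same inequalities hold for $\alpha_i$ when $i$ is large. By \eqref{e:map}, the maps $\mathcal T_{\alpha_i}$ and $\mathcal T_\alpha$ then agree along the first $N$ steps of the orbit of $z$, so that $N_{\alpha_i}(z)=N$.

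Thus $N_{\alpha_i}\to N_\alpha$ almost everywhere. By \eqref{e:kac}, Lemma~\ref{l:dominated} and dominated convergence, $\mu(\Omega_{\alpha_i})\to\mu(\Omega_\alpha)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:product}}]
By Theorem~\ref{t:natExt}, $T_\alpha$ has the same entropy as $\mathcal T_\alpha$ on $\Omega_\alpha$. The first return map of the latter to $\Sigma$ is $\mathcal R$, by Proposition~\ref{p:return}. Abramov's formula and Lemma~\ref{l:section} give
\[h(T_\alpha)\,\mu(\Omega_\alpha)=h(\mathcal R)\,\mu(\Sigma)=\vol_n.\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
By Theorem~\ref{t:product}, $h(T_\alpha)=\vol_n/\mu(\Omega_\alpha)$. The denominator is positive and finite, and by Theorem~\ref{t:mass} it is continuous on $(0,1)$.
\end{proof}

\begin{thebibliography}{CKS3}

\bibitem[Ab]{Ab} L.~M.~Abramov, {\em The entropy of a derived automorphism}, Dokl. Akad. Nauk SSSR 128 (1959), 647--650.

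\bibitem[Ab2]{Ab2} \bysame, {\em On the entropy of a flow}, Dokl. Akad. Nauk SSSR 128 (1959), 873--875.

\bibitem[AS]{AS} P.~Arnoux and T.~A.~Schmidt, {\em Cross sections for geodesic flows and $\alpha$-continued fractions}, Nonlinearity 26 (2013), 711--726.

\bibitem[B]{B} A.~F.~Beardon, {\em The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, New York, 1983.

\bibitem[BHS]{BHS} A.~F.~Beardon, M.~Hockman and I.~Short, {\em Geodesic continued fractions}, Michigan Math. J. 61 (2012), 133--150.

\bibitem[CKS]{CKS} K.~Calta, C.~Kraaikamp and T.~A.~Schmidt, {\em Synchronization is full measure for all $\alpha$-deformations of an infinite class of continued fractions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 951--1008.

\bibitem[CKS2]{CKS2} \bysame, {\em Proofs of ergodicity of piecewise M\"obius interval maps using planar extensions}, arXiv:2208.03807.

\bibitem[CKS3]{CKS3} \bysame, {\em Continuity of entropy for all $\alpha$-deformations of an infinite class of continued fraction transformations}, arXiv:2303.09708 (version of March 2023).

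\bibitem[CT]{CT} C.~Carminati and G.~Tiozzo, {\em A canonical thickening of $\mathbb Q$ and the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory Dynam. Systems 32 (2012), 1249--1269.

\bibitem[EL]{EL} M.~Einsiedler and E.~Lindenstrauss, {\em Diagonal actions on locally homogeneous spaces}, in Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10, Amer. Math. Soc., 2010, 155--241.

\bibitem[Ha]{Ha} A.~Haas, {\em Geodesic cusp excursions and metric Diophantine approximation}, arXiv:0709.0313.

\bibitem[Ho]{Ho} E.~Hopf, {\em Fuchsian groups and ergodic theory}, Trans. Amer. Math. Soc. 39 (1936), 299--314.

\bibitem[KSS]{KSS} C.~Kraaikamp, T.~A.~Schmidt and W.~Steiner, {\em Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity 25 (2012), 2207--2243.

\bibitem[LM]{LM} L.~Luzzi and S.~Marmi, {\em On the entropy of Japanese continued fractions}, Discrete Contin. Dyn. Syst. 20 (2008), 673--711.

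\bibitem[Mo]{Mo} R.~Moeckel, {\em Geodesics on modular surfaces and continued fractions}, Ergodic Theory Dynam. Systems 2 (1982), 69--83.

\bibitem[N]{N} H.~Nakada, {\em Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. 4 (1981), 399--426.

\bibitem[N2]{N2} \bysame, {\em On the Lenstra constant associated to the Rosen continued fractions}, J. Eur. Math. Soc. 12 (2010), 55--70.

\bibitem[N3]{N3} \bysame, {\em An entropy problem of the $\alpha$-continued fraction maps}, Osaka J. Math. 59 (2022), 453--464.

\bibitem[R]{R} V.~A.~Rohlin, {\em Exact endomorphisms of a Lebesgue space}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 499--530.

\bibitem[Sch]{Sch} T.~A.~Schmidt, {\em First return systems for some continued fraction maps}, arXiv:2511.12835.

\bibitem[Sh]{Sh} H.~Shimizu, {\em On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. (2) 77 (1963), 33--71.

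\bibitem[SW]{SW} I.~Short and M.~Walker, {\em Geodesic Rosen continued fractions}, arXiv:1310.1585.

\bibitem[T]{T} G.~Tiozzo, {\em The entropy of Nakada's $\alpha$-continued fractions: analytical results}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 1009--1037.

\end{thebibliography}
\end{document}
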